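\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{claim}{Claim}

\newcommand{\Reeb}{\mathrm{Reeb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title[On the Betti numbers of Reeb spaces]{On the optimal bound for the Betti numbers of Reeb spaces of semi-algebraic maps}
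\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\subset \rR^n$ be a bounded set defined by a closed formula in $s$ polynomials of degree at most $d$ over a real closed field $\rR$, and let $f:S\to\rR^m$ be a polynomial map of degree at most $d$. Basu, Cox and Percival bounded the sum of the Betti numbers of the Reeb space of $f$ by $(sd)^{(n+m)^{O(1)}}$. We show that for all $n,d\ge 2$ and $m,s\ge 1$, its largest possible value is
\[
\sum_{r=1}^{\min(m,n-1)} s^{r(n-r+1)}d^{rn},
\]
up to a factor depending only on $n$. When $m\ge2$ and $n\ge3$, this order of growth is already attained by the second Betti number. The upper bound holds for the whole $E_2$-term of the Leray spectral sequence of $f$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Reeb space} $\Reeb(f)$ of a continuous map $f:X\to Y$ is obtained from $X$ by collapsing each connected component of each fiber of $f$ to a point. The construction goes back to Reeb \cite{Reeb} for Morse functions, and to Burlet and de Rham \cite{BdR} for generic maps to the plane. It was brought into computational topology by Edelsbrunner, Harer and Patel \cite{EHP}; see \cite{HHM} for recent algorithmic work.

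The quantitative study of Reeb spaces in semi-algebraic geometry was begun by Basu, Cox and Percival \cite{BCP}. Let $S\subset\rR^n$ be a bounded set defined by a closed formula in $s$ polynomials of degree at most $d$, and let $f:S\to\rR^m$ be a polynomial map of degree at most $d$. They showed that $\Reeb(f)$ is a semi-algebraic set, that the sum $b(\Reeb(f))$ of its Betti numbers cannot be bounded in terms of $b(S)$, and that
\begin{equation}\label{eqn:BCP}
b(\Reeb(f))\le (sd)^{(n+m)^{O(1)}}.
\end{equation}
Their proof describes the connected components of the fibers by formulas, and then applies the descent spectral sequence of Gabrielov, Vorobjov and Zell \cite{GVZ}. The exponent is an unspecified polynomial, which arises from composing several elimination procedures. We know of no later improvement of \eqref{eqn:BCP}, and of no earlier lower bound growing faster than $(sd)^n$.

In this paper we determine the true order of growth (Theorems~\ref{thm:lower} and~\ref{thm:main}). Put
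\[
\bar m=\min(m,n-1),\qquad T_r=\bigl(s^{n-r+1}d^{\,n}\bigr)^r .
\]
For all $n,d\ge2$ and $m,s\ge1$, the maximum of $b(\Reeb(f))$ equals $T_1+\cdots+T_{\bar m}$ up to a factor $n^{O(n\bar m)}$. No genericity assumption is made on $S$ or $f$. For fixed $n$ and $m\le (n+1)/2$, the maximum is therefore $\Theta(s^{m(n-m+1)}d^{mn})$. For larger $m$ the dominant term depends on the relative size of $s$ and $d$. For instance, if $m\ge n-1$, the exact exponent of $d$ for fixed $s$ is $n(n-1)$, and the exact exponent of $s$ for fixed $d$ is $\lfloor (n+1)^2/4\rfloor$. We also prove the bound $(O(sd))^{n(\min(m,n)+1)}$, in which the constant is absolute (Theorem~\ref{thm:uniform}).

The examples behind the lower bound reveal a jump between the first and second Betti numbers. One has $b_0(\Reeb(f))=b_0(S)$, and $b_1(\Reeb(f))\le b_1(S)$ by a theorem of Dey, M\'emoli and Wang \cite{DMW}. So both are at most $(O(sd))^n$. In contrast, $b_2(\Reeb(f))$ can have the order of $T_r$ for each $2\le r\le\bar m$. Images behave differently: by \cite{GVZ}, $b_2(f(S))=O((sd)^{3n})$ for fixed $n$ and $m$.

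Our upper bound never describes the components of the fibers. We view the cohomology of $\Reeb(f)$ as the bottom row of the Leray spectral sequence of $f$ (compare Patel and Sauriol \cite{PS} for simplicial maps), and estimate it by Morse theory for sheaves \cite{GM,KS}. Several ingredients have precedents. Controlling fibers through the critical values of a perturbed family is the method of Basu and Vorobjov \cite{BV}, also used in \cite{BCP}. Using several thickenings at once is reminiscent of Gabrielov and Vorobjov \cite{GV}. Lemma~\ref{lem:milnor} is an effective form of Tougeron's principle that very degenerate singularities have large codimension \cite{Tougeron}. Lemma~\ref{lem:equations} is an application of vanishing theorems of the kind found in \cite{BEL,dFE}.

Section~\ref{sec:basic} fixes notation and proves a semicontinuity lemma. Section~\ref{sec:lower} contains the examples, and Section~\ref{sec:upper} the upper bounds. The Morse-theoretic estimate on which these rest (Proposition~\ref{prop:key}) is proved in the Appendix (Section~\ref{sec:appendix}). Section~\ref{sec:conclusion} lists some questions that remain.

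\section{Basic definitions}\label{sec:basic}

\subsection{Formats}
Throughout, $n\ge2$ and $m,s,d\ge1$. From now on the constants implicit in $O(\cdot)$ are absolute. Cohomology has coefficients in $\Q$, and $b(X)=\sum_i b_i(X)$.

\begin{definition}
Let $\rR$ be a real closed field and let $\cP\subset\rR[X_1,\dots,X_n]$ be finite. A set is \emph{$\cP$-closed} if it is obtained by finite unions and intersections from the sets $\{P\ge0\}$ and $\{P\le 0\}$, $P\in\cP$. A polynomial map $f:S\to\rR^m$ has \emph{format} $(n,m,s,d)$ if $S\subset\rR^n$ is bounded and $\cP$-closed, $|\cP|\le s$, and the members of $\cP$ and the components of $f$ have degree at most $d$. We write $\beta(n,m,s,d)$ for the maximum of $b(\Reeb(f))$ over the maps of this format.
\end{definition}

Over a general $\rR$, connectedness is understood in the semi-algebraic sense. We use two known facts. First, the Reeb space of a continuous semi-algebraic map on a closed and bounded set can be realized as a closed and bounded semi-algebraic set, with a semi-algebraic quotient map \cite[Theorem 1]{BCP}. Second, for $S$ as above \cite[Chapter 7]{BPR},
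\begin{equation}\label{eqn:classical}
b(S)\le (O(sd))^n .
\end{equation}

The lists of Betti numbers of the Reeb spaces of a given format do not depend on $\rR$. To see this, fix the shape of the formula defining $S$. After rescaling, $S\subset[-1,1]^n$ and the vector $\mathbf c$ of all coefficients lies in a unit cube. Form the Reeb space of $(x,\mathbf c)\mapsto(f_{\mathbf c}(x),\mathbf c)$ over the real algebraic numbers. After extension to any $\rR$, its fiber over $\mathbf c$ is $\Reeb(f_{\mathbf c})$. By Hardt triviality and the transfer principle \cite{BPR}, every list that occurs does so for a real algebraic $\mathbf c$. We may therefore take $\rR=\R$ from now on.

\subsection{Leray sheaves}

\begin{notation}
Let $\pi:\R^n\times\R^m\to\R^m$ be the projection. For a compact set $A\subset\R^n\times\R^m$ put $\cF_A=\bigoplus_q R^q\pi_*\Q_A$. By proper base change, its stalk at $y$ is the \v Cech cohomology $\HH^*(A_y)$ of the fiber. When $A$ is the graph of $f:S\to\R^m$ we write $\cF=\cF_A$, and
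\[
\ell(f)=\dim\HH^*(\R^m,\cF)=\sum_{i,q}\dim \HH^i(\R^m,R^qf_*\Q_S).
\]
For $U\subset\R^m$ locally closed and a sheaf $\cG$, put $b_c(U,\cG)=\dim\HH^*_c(U,\cG)$.
\end{notation}

The map $f$ factors as $S\xrightarrow{\phi}\Reeb(f)\xrightarrow{g}\R^m$. Since $\phi$ is proper with connected fibers, $\phi_*\Q=\Q$. Since $g$ is proper with finite fibers, it has no higher direct images. Hence
\begin{equation}\label{eqn:row}
\HH^i(\Reeb(f))\cong\HH^i(\R^m,f_*\Q_S),\qquad\text{and so}\qquad b(\Reeb(f))\le\ell(f).
\end{equation}

A small thickening can change a Reeb space drastically. The next lemma says that it cannot decrease the Betti numbers.

\begin{lemma}\label{lem:semi}
Let $A\subset\R^n\times\R^m$ be compact and $U\subset\R^m$ locally closed, both semi-algebraic. Then $A$ has a neighborhood $O$ such that, for every compact $A'$ with $A\subset A'\subset O$, the restriction $\HH_c^*(U,\cF_{A'})\to\HH^*_c(U,\cF_A)$ is surjective in each bidegree.
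\end{lemma}

\begin{proof}
Let $A_1\supset A_2\supset\cdots$ be compact neighborhoods of $A$ with intersection $A$. By the continuity of \v Cech cohomology, $\varinjlim\cF_{A_k}\to\cF_A$ is an isomorphism on stalks. On a locally compact space, cohomology with compact supports commutes with direct limits of sheaves \cite[II.4.12]{Godement}. As $\HH_c^*(U,\cF_A)$ is finite-dimensional, some $\HH_c^*(U,\cF_{A_k})$ maps onto it. This map factors through $\HH_c^*(U,\cF_{A'})$ whenever $A\subset A'\subset A_k$.
\end{proof}

\section{The second Betti number of the Reeb space can be large}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $1\le r\le\bar m$. Then $\beta(n,m,s,d)\ge n^{-O(nr)}T_r$. If $r\ge2$, there is moreover a map $f$ of format $(n,m,s,d)$ with
\begin{equation}\label{eqn:b2}
b_2(\Reeb(f))\ge n^{-O(nr)}T_r-(O(sd))^n .
\end{equation}
\end{theorem}

The idea is to take a bundle of very long circles over an $r$-dimensional cube, and to cut the circles lying over the walls of a fine grid. Each cell of the grid then carries an uncut circle. Collapsing these circles creates $2$-cycles.

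\begin{proof}
By appending zero components to $f$, we may assume $m=r$. If $s<4n$ and $d<4n$, then $T_r\le n^{O(nr)}$ and there is nothing to prove. Otherwise put
\[
(a,k)=\begin{cases}(\lfloor s/4n\rfloor,\lfloor d/2\rfloor)&\text{if } s\ge4n,\\ (1,\lfloor d/4n\rfloor)&\text{if } s<4n\le d.\end{cases}
\]
Let $u$ be the Chebyshev polynomial of degree $k$. Let $\Lambda:\R\to\R$ be the continuous function with $a$ linear pieces, the first increasing, that maps each of $a$ equal subintervals of $[-1,1]$ onto $[-1,1]$. Put $v=u\circ\Lambda$. Every point of $(-1,1)$ has $k$ preimages under $u$ and $ak$ under $v$. They lie in $(-1,1)$, and the function is smooth with nonzero derivative at each of them. Thus the composite $v^{\circ(n-r)}\circ u^{\circ r}$ has exactly $a^{n-r}k^n$ real zeros, all simple and in $(-1,1)$.

\emph{The circle bundle.} Suppose that $r\ge2$. For small $\eps,\rho>0$ put $B=[-\rho,\rho]^r$ and
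\[
f_1=\frac{X_1^2}{4}+\frac{(X_2-u(X_1))^2}{\eps^2}-1,\qquad f_j=X_{j+1}-u(X_j)\quad(2\le j\le r),
\]
\[
\cM=\{x\in\R^n\mid f(x)\in B,\ \ x_{j+1}=v(x_j)\text{ for } r<j<n\}.
\]
Then $f:\cM\to B$ is a trivial circle bundle. Its fiber over $y$ is parametrized by
\[
x_1=2\sqrt{1+y_1}\cos\vartheta,\qquad x_2=u(x_1)+\eps\sqrt{1+y_1}\sin\vartheta,
\]
the other coordinates being determined in turn. At $\eps=0$, $y=0$, the function $\vartheta\mapsto v(x_n)$ has exactly $N_0=2a^{n-r}k^n$ zeros, all simple. Fix a small $\eps$. For small $\rho$, the zero set of $v(x_n)$ in $\cM$ then consists of $N_0$ disjoint continuous sections $z_\nu:B\to\cM$.

\emph{The grid.} Choose a linear form $\lambda$ separating the points $z_\nu(0)$. Shrink $\rho$ until the intervals $\lambda(z_\nu(B))$ are pairwise disjoint. After multiplying $\lambda$ by a small constant, we can choose $c_1,\dots,c_a$ so that the $N=aN_0$ intervals $c_i+\lambda(z_\nu(B))$ are pairwise disjoint and lie in $(-\rho/r,\rho/r)$. Pick a point in each of the $N+1$ gaps that they leave in $(-\rho/r,\rho/r)$. Let $\Gamma\subset B$ be the $r$-th Cartesian power of this set of points, and put
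\[
Z=\{x\in\cM\mid v(x_n)=0,\text{ and } f_j(x)=c_i+\lambda(x)\text{ for some } i,j\}.
\]
Then $f(Z)\cap\Gamma=\emptyset$. Every path in $B$ joining two distinct points of $\Gamma$ meets $f(Z)$, because some function $y_j-c_i-\lambda(z_\nu(y))$ has opposite signs at its ends.

\begin{claim}\label{claim:circle}
Let $S\subset\cM\setminus Z$ be a compact semi-algebraic set containing $\cM\cap f^{-1}(\Gamma)$. Then $b_2(\Reeb(f|_S))\ge N^r-b_1(S)$.
\end{claim}

Indeed, let $\Omega\subset B$ be the closed semi-algebraic set over which $S$ contains the whole circle. It contains $\Gamma$ and misses $f(Z)$, so $b_0(\Omega)\ge N^r$. A proper closed subset of a circle has no first cohomology, so $R^1f_*\Q_S\cong\Q_\Omega$. The Leray spectral sequence and \eqref{eqn:row} give an exact sequence
\[
\HH^1(S)\to\HH^0(\Omega)\to\HH^2(\Reeb(f|_S)),
\]
which proves the claim.

\emph{The set $S$.} If $s\ge4n$, take a small $\gamma>0$ and
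\[
S=\{x\in\cM\mid v(x_n)^2\ge\gamma,\ \text{ or }\ |f_j(x)-c_i-\lambda(x)|\ge\gamma\text{ for all } i,j\}.
\]
Claim~\ref{claim:circle} applies to this set. Each of the $n-r$ conditions involving $v$ is a closed formula in at most $2a$ polynomials. So $S$ is defined by at most $2r+2a(n-r)+2ar\le s$ polynomials, of degree at most $2k\le d$.

If $s<4n$, then $v=u$. For $t\ge1$ let $S_t$ be defined by the single inequality
\[
\Bigl(u(X_n)^2+\prod_{j=1}^r(f_j-c_1-\lambda)^2\Bigr)\Bigl(\rho^2-\sum_{j=1}^r f_j^2-t\sum_{r<j<n}(X_{j+1}-u(X_j))^2\Bigr)\ge\gamma ,
\]
whose degree is at most $(2n+4)k\le d$. The sets $S_t$ are compact. They decrease to a set $S_\infty$ defined by two polynomials of degree at most $d$, to which Claim~\ref{claim:circle} applies when $\gamma$ is small. By Lemma~\ref{lem:semi} and \eqref{eqn:row}, $b_2(\Reeb(f|_{S_t}))\ge b_2(\Reeb(f|_{S_\infty}))$ for large $t$. We take $S=S_t$.

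In both cases $N\ge n^{-O(n)}s^{n-r+1}d^n$, and \eqref{eqn:b2} follows from \eqref{eqn:classical}.

\emph{The total Betti number.} The set $\{v(x_1)=\dots=v(x_n)=0\}$ consists of $(ak)^n$ points. It is defined by at most $2an$ polynomials, or by one sum of squares if $a=1$. So $\beta(n,m,s,d)\ge n^{-O(n)}(sd)^n$, which is the case $r=1$. For $r\ge2$, this and \eqref{eqn:b2} give $n^{-O(nr)}T_r\le n^{O(n)}\beta(n,m,s,d)$.
\end{proof}

\section{Quantitative bounds}\label{sec:upper}

The following is our main result.

\begin{theorem}\label{thm:main}
Every map $f$ of format $(n,m,s,d)$ satisfies
\[
b(\Reeb(f))\le\ell(f)\le n^{O(n\bar m)}\sum_{r=1}^{\bar m}s^{r(n-r+1)}d^{rn}.
\]
Consequently there is an absolute constant $C$ such that, over every real closed field and for all $n,d\ge2$ and $m,s\ge1$,
\[
n^{-Cn\bar m}\le\frac{\beta(n,m,s,d)}{T_1+\cdots+T_{\bar m}}\le n^{Cn\bar m}.
\]
\end{theorem}

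A shorter form of the argument gives a bound that is better when $n$ is large compared to $s$ and $d$. It is proved in Section~\ref{subsec:uniform}.

\begin{theorem}\label{thm:uniform}
Every map $f$ of format $(n,m,s,d)$ satisfies
\[
b(\Reeb(f))\le\ell(f)\le (O(sd))^{n(\min(m,n)+1)}.
\]
\end{theorem}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Over a $t$-dimensional manifold on which the fibers of $f$ have dimension at most $e$, the sheaf $\cF$ should change along about $s^{e+1}$ hypersurfaces of degree about $d^n$. So its cohomology should have dimension about $(s^{e+1}d^n)^t$. Proposition~\ref{prop:key} makes this precise. To apply it, we place the fibers of excessive dimension over varieties of small degree (Lemma~\ref{lem:exceptional}). We then cut these varieties into manifolds, losing in the degrees only a factor that depends on $m$ (Lemma~\ref{lem:strata}).

We write $\ZZ(\cdot)$ for complex zero sets. The degree of a variety is the sum of the degrees of its irreducible components, and the degree of a locally closed set is that of its closure. We use the following consequences of the B\'ezout inequality \cite{Heintz}, for a variety $V$ of dimension at most $t$.
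\begin{itemize}
\item The intersection of $V$ with any number of hypersurfaces of degree at most $E$ has degree at most $E^t\deg V$.
\item The image of $V$ under a polynomial map of degree at most $d$ has closure of degree at most $d^t\deg V$.
\item $V$ is the zero set of polynomials of degree at most $\deg V$. These can be taken real if $V$ is invariant under conjugation.
\end{itemize}

\subsection{Fibers of large dimension}

\begin{lemma}\label{lem:exceptional}
Let $f:\C^n\to\C^m$ be a dominant map given by real polynomials of degree at most $d$. There are conjugation-invariant varieties $\emptyset=V_{-1}\subset V_0\subset\dots\subset V_{m-2}\subset\C^m$ with $\dim V_r\le r$ and $\deg V_r\le md^{r+1}$, such that $\dim f^{-1}(y)\le n-2-r$ for $y\notin V_r$.
\end{lemma}

\begin{proof}
Let $J\ne0$ be an $m\times m$ minor of the Jacobian matrix of $f$. Take a generic flag of real affine subspaces $L_i\subset\C^n$, $\dim L_i=i$. For $r\ge0$ let $V_r$ be the closure of $f(L_{r+1}\cap\ZZ(J))$. The bounds on dimension and degree are clear. The last assertion holds for $r=-1$ because $f$ is not constant.

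Let $r\ge0$ and $e=n-1-r$, so that $e>n-m$. The set $X_e$ of points at which the fiber of $f$ has local dimension at least $e$ is closed, and it lies in $\ZZ(J)$. Let $X'$ be an irreducible component of $X_e$. A general point of $X'$ lies on a fiber component of dimension at least $e$. That component is contained in $X_e$, hence in $X'$. So the general fiber of $f|_{X'}$ has dimension at least $e$. Therefore the section of $X'$ by the generic subspace $L_{r+1}$, of codimension $e$, dominates $\overline{f(X')}$. Thus $f(X_e)\subset V_r$.
\end{proof}

\subsection{Smooth strata of small degree}

\begin{definition}
An \emph{$E$-set} is a union $A$ of connected components of a set $\ZZ(G_1,\dots,G_c)\setminus\ZZ(H)\subset\C^m$, where the $G_i$ and $H$ are real polynomials of degree at most $E$. It is \emph{regular} if they can be chosen with $dG_1,\dots,dG_c$ independent at every point of $A$. A partition $A_1,\dots,A_N$ is \emph{ordered} if each $A_i$ is open in $A_i\cup\dots\cup A_N$.
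\end{definition}

\begin{lemma}\label{lem:equations}
Let $\mathfrak a$ be an ideal generated by real polynomials of degree at most $E$. Let $W_1,\dots,W_k$ be irreducible components of $\ZZ(\mathfrak a)\subset\C^m$, all of codimension $c\ge1$. There are real polynomials $G_1,\dots,G_c$ of degree at most $cE$ that vanish on every $W_i$, and whose differentials are independent at a general point of some $W_i$.
\end{lemma}

\begin{proof}
Homogenize the generators in degree $E$. This extends $\mathfrak a$ to an ideal sheaf on $\PP^m$ with $\mathfrak a(E)$ globally generated. Let $\theta_i\in(0,c]$ be its log canonical threshold at the generic point of $W_i$, and say that $\theta=\theta_1$ is the largest. The multiplier ideal $\mathcal J=\mathcal J(\mathfrak a^\theta)$ then vanishes on every $W_i$.

At the generic point of $W_1$, $\mathcal J$ is the ideal of $W_1$. Indeed, take a log resolution on which $\mathfrak a$ has divisor $\sum a_jD_j$ and the relative canonical divisor is $\sum k_jD_j$. Then $\mathcal J$ is defined by the conditions $\operatorname{ord}_{D_j}\ge\lfloor\theta a_j\rfloor-k_j$. If the image of $D_j$ contains $W_1$, the right side is at most $1$. It is positive only when $a_j>0$, and then the image is $W_1$ itself.

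Nadel's vanishing theorem \cite[Section 9.4]{Laz} gives $\HH^i(\PP^m,\mathcal J(l-m-1))=0$ for all $i>0$ and all integers $l>\theta E$. In particular $\HH^i(\PP^m,\mathcal J(cE-i))=0$ for $1\le i\le m$. By Mumford's regularity theorem \cite[Section 1.8]{Laz}, $\mathcal J(cE)$ is globally generated. Since $\mathcal J$ is invariant under conjugation, the generators can be taken real. We choose the $G_i$ among them.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $A\subset\C^m$ be an $E$-set of dimension at most $r<m$, and let $E'=(m^2+1)^mE$. Then $A$ has an ordered partition into regular $E'$-sets $A_i$ with
\[
\sum_i\deg(A_i)\,E'^{\,\dim A_i}\le m!\,\deg(A)\,E'^{\,r}.
\]
\end{lemma}

\begin{proof}
For a locally closed set $B$ with irreducible components $W$, put
\[
w(B)=\sum_W\deg(W)E'^{\,\dim W},\qquad w'(B)=\sum_W(1+\dim W)\deg(W)E'^{\,\dim W}.
\]
To \emph{cut} $B$ by a polynomial $P$ means to set aside the piece $B\setminus\ZZ(P)$ and continue with $B\cap\ZZ(P)$. If $\deg P\le E'$, then B\'ezout's theorem, applied to each component, gives
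\begin{equation}\label{eqn:cut}
w(B\setminus\ZZ(P))+w'(B\cap\ZZ(P))\le w'(B).
\end{equation}

Let $t=\dim A$ and $c=m-t$, and let $\mathfrak a$ be generated by the equations of $A$. Start with $B=A$. As long as $\dim B=t$, the closures of the $t$-dimensional components of $B$ are components of $\ZZ(\mathfrak a)$. Apply Lemma~\ref{lem:equations} to them, always with the original ideal $\mathfrak a$. We get $G_1,\dots,G_c$, and a $c\times c$ Jacobian minor $\Delta$, of degree at most $m^2E$, that is not identically zero on one of these components. Cut successively by $G_1,\dots,G_c,\Delta$.

The first $c$ pieces set aside have dimension less than $t$. The last is Zariski closed in the smooth $t$-dimensional variety $\ZZ(G_1,\dots,G_c)\setminus\ZZ(H\Delta)$, where $H$ is the inequation of $A$. It therefore splits into two open and closed parts, one regular of dimension $t$ and one of smaller dimension. The new $B$ has fewer components of dimension $t$, so the process stops.

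We have obtained an ordered partition of $A$ into $(m^2+1)E$-sets, each regular or of dimension less than $t$. By \eqref{eqn:cut}, their weights $w$ add up to at most $w'(A)\le(t+1)w(A)$. Now repeat the construction on the pieces that are not regular. There are at most $r+1\le m$ rounds, so all degrees stay at most $E'$, and the total weight is at most $m!\,w(A)$.
\end{proof}

\subsection{Bounding the cohomology over one stratum}

\begin{proposition}\label{prop:key}
Let $f$ have format $(n,m,s,d)$ with $m<n$. Let $M$ be the set of real points of a regular $E$-set in $\C^m$ of dimension $t$ and degree $\delta$, where $E\ge1$. Suppose that the fibers of $f:\R^n\to\R^m$ over $M$ have dimension at most $e\le n$. Then
\[
b_c(M,\cF)\le n^{O(nm)}\,\delta\,\Bigl(s^{t(e+1)}\max(E,d^n)^t+(sd)^nE^t\Bigr).
\]
\end{proposition}

The proof occupies Section~\ref{sec:appendix}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

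\begin{proof}
By \eqref{eqn:row} and Theorem~\ref{thm:lower}, only the bound on $\ell(f)$ remains to be proved.

\emph{Reduction to dominant maps.} Let $\varpi$ be a linear map that is finite-to-one on $f(S)$. Then $\varpi_*$ is exact on sheaves on $f(S)$ and preserves their cohomology, so $\ell(\varpi\circ f)=\ell(f)$. Apply Noether normalization, with a real linear map, to the closure of $f(\C^n)$. This lets us assume that $f:\C^n\to\C^m$ is dominant, and it does not increase $m$. In particular $m\le n$. If $m$ has dropped to $0$, then $\ell(f)=b(S)$, and \eqref{eqn:classical} applies.

\emph{The case $1\le m<n$.} Let $V_r$ be as in Lemma~\ref{lem:exceptional}. Let $H_r$ be the sum of the squares of real equations of $V_r$ of degree at most $md^{r+1}$, with $H_{-1}=1$. The real points of
\[
\C^m\setminus\ZZ(H_{m-2}),\qquad V_r\setminus\ZZ(H_{r-1})\quad(r=m-2,\dots,0)
\]
form an ordered partition of $\R^m$. By the long exact sequence for compact supports, $b_c(\cdot,\cF)$ is subadditive over ordered partitions. So we may treat the pieces separately. We shall use that $j(n-j+1)\ge n$ for $1\le j\le n$.

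The first piece is regular, with $t=m$, $\delta=1$, $E=2md^{m-1}$ and $e=n-m$. By Proposition~\ref{prop:key}, it contributes at most
\[
n^{O(nm)}\bigl(T_m+s^nd^{\,n+m(m-1)}\bigr)\le n^{O(nm)}T_m .
\]

The set $V_r\setminus\ZZ(H_{r-1})$ is a $2md^{r+1}$-set, over which we can take $e=n-1-r$. Partition it by Lemma~\ref{lem:strata}, with $E'\le n^{O(m)}d^{r+1}$. The dimensions $t_i\le r$ and the degrees $\delta_i$ of the parts satisfy
\[
\sum_i\delta_i\,\xi^{t_i}\le m!\,md^{r+1}\xi^r
\]
for $\xi=E'$, and hence for every $\xi\ge E'$. By Proposition~\ref{prop:key}, the parts together contribute at most
\[
n^{O(nm)}\bigl(s^{r(n-r)}d^{\,nr+r+1}+s^nd^{\,n+(r+1)^2}\bigr)\le n^{O(nm)}(T_{r+1}+T_{r+2}).
\]
Since $r+2\le m$, this finishes the case $m<n$.

\emph{The case $m=n$.} Let $J\neq0$ be the Jacobian determinant of $f$, and let $S'=S\cap\ZZ(J)$. The points of $S\setminus S'$ are isolated in their fibers. Hence $R^qf_*\Q_S\to R^qf_*\Q_{S'}$ is an isomorphism for $q>0$. For $q=0$ it is surjective with kernel $f_!\Q_{S\setminus S'}$, whose cohomology is $\HH^*(S,S')$. Thus
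\[
\ell(f)\le\ell(f|_{S'})+b(S)+b(S').
\]
The closure of $f(\ZZ(J))$ has dimension at most $n-1$, so some linear map $\varpi:\R^n\to\R^{n-1}$ is finite-to-one on $f(S')$. The map $\varpi\circ f|_{S'}$ has format $(n,n-1,s+1,nd)$, and is covered by what we have already proved. Replacing $(s,d)$ by $(s+1,nd)$ multiplies each $T_r$ by at most $n^{O(n^2)}$. Together with \eqref{eqn:classical}, this completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Theorems~\ref{thm:lower} and~\ref{thm:main} give, in every dimension, the exact joint order of growth in $s$ and $d$ of the largest total Betti number of a Reeb space, and also of the largest $b_2$. We have not determined the order of $b_i$ for an individual $i\ge3$, nor the best factor depending on $n$ and $m$. Our method does not produce a semi-algebraic description of $\Reeb(f)$. So it leaves open the question, raised in \cite{BCP}, of computing one in singly exponential time.

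\section{Appendix}\label{sec:appendix}

Here we prove Proposition~\ref{prop:key} and Theorem~\ref{thm:uniform}.

\subsection{Outline of the proof of Proposition~\ref{prop:key}}
We replace the fiber over $y$ by a sublevel set $\{h_y\le\tau\}$ of a perturbation of $|f-y|^2$. By Lemma~\ref{lem:semi}, the level $\tau$ may depend on $y$ in any upper semicontinuous way. Among $m+1$ generic levels, at least one is regular for each $y$, and we switch between them along smooth hypersurfaces. The resulting sheaf is locally constant on the strata of a normal crossing arrangement. In this way the singular discriminant never has to be stratified.

Two refinements make the count sharp. First, the levels are so close together that a switch changes the stalk by an amount independent of $s$ and $d$. This saves a factor $(sd)^n$. Second, another $m+1$ levels are used to discard the parts of the discriminant that are far from the images of real points. This gives the correct exponent of $s$.

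\subsection{Morse theory for sheaves}
Let $M$ be a manifold of dimension $t$, and let $\cQ$ be a finite family of smooth functions on $M$. Assume that $\cQ$ has \emph{normal crossings}: at each point, the members that vanish have independent differentials. A sheaf is \emph{adapted} to $\cQ$ if it is locally constant of finite rank on the realization of each sign condition on $\cQ$.

For $\cQ'\subset\cQ$, let $M_{\cQ'}$ be the common zero set of $\cQ'$, with $M_\emptyset=M$. A function $\varphi$ is \emph{Morse} if its critical points on all the $M_{\cQ'}$ are nondegenerate, and no point is critical for two different $\cQ'$. For $M$ in a Euclidean space, Sard's theorem shows that any smooth function becomes Morse after adding a generic linear form. All our data will be semi-algebraic. Put
\[
\mm_y(\cG)=\dim\HH^*\bigl(R\Gamma_{\{\varphi\ge\varphi(y)\}}\cG\bigr)_y .
\]
This depends only on the germ of $\cG$ at $y$. In a short exact sequence of sheaves, each of the three values of $\mm_y$ is at most the sum of the other two.

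\begin{lemma}\label{lem:morse}
Let $\cG$ be adapted to $\cQ$, and let $\varphi$ be Morse.
\begin{enumerate}[(a)]
\item If $\cG$ has compact support, and $-\infty\le\tau<\tau'\le\infty$ are not critical values, then
\[
\dim\HH^*(\{\varphi\le\tau'\},\{\varphi\le\tau\};\cG)\le\sum_{\tau<\varphi(y)<\tau'}\mm_y(\cG).
\]
\item Suppose that $y\in M_{\cQ'}$, and that $\cG$ is adapted to $\cQ'$ near $y$. Then $\mm_y(\cG)=0$ unless $y$ is a critical point of $\varphi$ on $M_{\cQ'}$.
\item If the stalks of $\cG$ near $y$ have dimension at most $\rho$, then $\mm_y(\cG)\le6^t\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The microsupport of a sheaf adapted to a family lies in the union of the conormal bundles of its strata \cite[Section 8.4]{KS}. This gives (b). Part (a) is then the Morse inequality for sheaves \cite[Section 5.4]{KS}; see also \cite{GM}.

For (c), take local coordinates that include the members of $\cQ$ vanishing at $y$. There are at most $3^t$ local strata, all contractible. So $\cG$ is an iterated extension of at most $3^t\rho$ sheaves $\Q_\sigma$, with $\sigma$ a stratum. Each $\Q_\sigma$ has a resolution by the constant sheaves on the at most $2^t$ closed faces of $\bar\sigma$. For each of these, $\mm_y\le1$ by Morse theory on manifolds with corners.
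\end{proof}

\subsection{Thickening the fibers}\label{subsec:thick}
Let $M$ be as in Proposition~\ref{prop:key}, with equations $G_1,\dots,G_{m-t}$ and inequation $H$. For $\eta>0$ put
\[
q_\partial=H^2-\eta(1+|Y|^2)^{E+1},\qquad U=M\cap\{q_\partial>0\},\qquad K=M\cap\{q_\partial\ge0\}.
\]
The set $K$ is compact. As $\eta\to0$ the sets $U$ exhaust $M$, so $\HH_c^*(M,\cF)=\varinjlim\HH_c^*(U,\cF)$. Fix a small $\eta$ such that $b_c(M,\cF)\le b_c(U,\cF)$ and $0$ is a regular value of $q_\partial$ on $M$. Let $A$ be the part of the graph of $f|_S$ lying over $K$. Let $O$ be the neighborhood of $A$ that Lemma~\ref{lem:semi} provides for $U$.

Put $D=2d+2n$. Call a real polynomial of degree $D$ \emph{positive} if it is positive on $\R^n$ and its leading form is positive definite. The positive polynomials that are smaller than a given positive constant on a given compact set form a nonempty open set.

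Let $\tilde g_0\le0$ define a ball containing $S$, and let $\tilde g_1,\dots,\tilde g_{2s}$ be the polynomials $\pm P$, $P\in\cP$. Then $S$ is defined by the conjunction of $\tilde g_0\le0$ with a formula without negations in the atoms $\tilde g_i\le0$. Put $g_i=\tilde g_i-\eps+p_i$, where $p_i$ is positive and less than $\eps$ on $S$. Let $S_1$ be defined by the same formula in the $g_i$. It is compact and contains $S$. For small $\eps$, whatever the $p_i$, the part of the graph of $f|_{S_1}$ over $K$ lies in the interior of $O$.

For $I\subset\{0,\dots,2s\}$ put $Z_I=\ZZ(g_i:i\in I)\subset\C^n$. Its real part $Z_I(\R)$ is compact if $I\ne\emptyset$. We choose the $p_i$ generic, so that the following hold.
\begin{enumerate}[(G1)]
\item For each $I$, the $g_i$, $i\in I$, have independent differentials on $Z_I$. Their leading forms have independent differentials at their nonzero common zeros.
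\item If $k\le t$ and $M\cap f(Z_{I_1}(\R))\cap\dots\cap f(Z_{I_k}(\R))\neq\emptyset$, then $|I_1\cup\dots\cup I_k|\le t(e+1)$.
\end{enumerate}
Property (G1) is Bertini's theorem. For (G2), note that the set of real $(x_1,\dots,x_k)$ with $f(x_1)=\dots=f(x_k)\in M$ has dimension at most $t+ke\le t(e+1)$. Each $i\in I_1\cup\dots\cup I_k$ imposes an equation $g_i(x_j)=0$ on this set, for some $j$. The constant terms of these equations vary independently. So for generic constant terms, more than $t(e+1)$ of them have no common solution.

By (G1), $Z_I$ is empty for $|I|>n$. From now on $|I|\le n$.

By compactness we can fix $\tau_*>0$ with the following two properties.
\begin{enumerate}[(T1)]
\item $\{(x,y)\in S_1\times K\mid |f(x)-y|^2\le2\tau_*\}\subset O$.
\item Let $k\le t$ and $y\in K$. If each of $Z_{I_1}(\R),\dots,Z_{I_k}(\R)$ contains a point $x$ with $|f(x)-y|^2\le2\tau_*$, then $|I_1\cup\dots\cup I_k|\le t(e+1)$.
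\end{enumerate}
Finally, choose a generic positive polynomial $p$ with $p<\tau_*$ on $S_1$, and put
\[
h_y(x)=\sum_{j=1}^m(f_j(x)-y_j)^2+p(x)\qquad(x\in\C^n,\ y\in\C^m).
\]

\subsection{Critical points of the functions $h_y$}
The critical points on $Z_I$ of a polynomial of degree $D$ are cut out by minors of degree at most $(|I|+1)D$. So at most $\nu_I=D^n(|I|+1)^{n-|I|}$ of them are isolated. Put
\begin{equation}\label{eqn:nu}
\nu=\sum_I\nu_I\le(n+1)\bigl((2s+2)D\bigr)^n .
\end{equation}

\begin{lemma}\label{lem:discriminant}
The critical points of $h_y$ on $Z_I$ stay bounded when $y$ does. There is a real polynomial $Q_I(Y,\tau)$, monic in $\tau$ and of degree at most $2\nu_I$ in $Y$, such that $Q_I(y,\tau)=0$ whenever $\tau$ is a critical value of $h_y$ on $Z_I$.
\end{lemma}

\begin{proof}
Let $C_I\subset Z_I\times\C^m$ be the variety of pairs $(x,y)$ with $x$ critical for $h_y$. We claim that $|x|^{D-d}/(1+|y|)$ is bounded on $C_I$.

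If not, take a sequence along which it tends to infinity and $x/|x|$ tends to some $\xi$. Since $D>2d$, the vector $\nabla h_y(x)/|x|^{D-1}$ tends to $\nabla\hat p(\xi)$, where hats denote leading forms. So $\hat g_i(\xi)=0$ for $i\in I$, and by (G1), $\nabla\hat p(\xi)$ is a combination of the $\nabla\hat g_i(\xi)$. Euler's identity gives $\hat p(\xi)=0$. Thus $\hat p=0$ is not transverse to the smooth projective variety defined by the $\hat g_i$, $i \in I$. For generic $p$ this contradicts Bertini's theorem.

It follows that $C_I\to\C^m$ is finite, with at most $\nu_I$ points in each fiber. Locally, $C_I$ is defined in $Z_I\times\C^m$ by $\dim Z_I$ equations. So each of its components has dimension $m$ and dominates $\C^m$. For general $y$ put
\[
Q_I(y,\tau)=\prod_{(x,y)\in C_I}(\tau-h_y(x)).
\]
The coefficients are rational functions of $y$ that are integral over $\C[Y]$. Hence they are polynomials, and they are real by symmetry. By density, $Q_I(y,h_y(x))=0$ on all of $C_I$. Since $D/(D-d)\le2$, the ratio $|h_y(x)|/(1+|y|)^2$ is bounded on $C_I$. This gives the bound on the degree.
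\end{proof}

The Milnor number of a function $h$ on $Z_I$ at $x$ is the dimension of the quotient of the local ring of $Z_I$ at $x$ by the partial derivatives of $h$. It equals $1$ if $Z_I$ is finite.

\begin{lemma}\label{lem:milnor}
For generic $p$ and every $y\in\C^m$, the Milnor numbers of the critical points of $h_y$ with value $\tau_*$, on all the $Z_I$, add up to at most $\mu=m2^n(n+m)^n$.
\end{lemma}

\begin{proof}
Let $\cV$ be the space of complex polynomials of degree at most $D$. For fixed $y$, the map $p\mapsto h_y$ is a translation of $\cV$. A point lies on at most $2^n$ of the $Z_I$. So it suffices to show that at most $m$ points occur, and that each Milnor number is at most $(n+m)^n$.

Let $x_0,\dots,x_m$ be distinct points with $x_i\in Z_{I_i}$. Since $D\ge2m+1$, the elements of $\cV$ have arbitrary $1$-jets at these points. Requiring each $x_i$ to be critical with value $\tau_*$ therefore imposes $\sum_i(\dim Z_{I_i}+1)$ independent conditions on $p$. The data $(y,x_0,\dots,x_m)$ depend on only $m+\sum_i\dim Z_{I_i}$ parameters. So for generic $p$ this never happens.

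Next fix $x\in Z_I$, where $k=\dim Z_I\ge1$. Let $B_x\subset\cV$ be the set of polynomials whose Milnor number on $Z_I$ at $x$ exceeds $(n+m)^n$, the value $\infty$ being allowed. It is a Zariski closed cone. Choose affine functions $z_1,\dots,z_k$ that vanish at $x$ and are local coordinates on $Z_I$. Let $L\subset\cV$ be the space of sums $\sum_i\phi_i(z_i)$, with $\deg\phi_i\le n+m+1$ and $\phi_i(0)=0$.

If no $\phi_i$ is zero, such a sum has Milnor number $\prod_i\operatorname{ord}_0\phi_i'\le(n+m)^n$. So $B_x\cap L$ has codimension at least $n+m+1$ in $L$. Every component of $B_x$ is a cone, and so meets $L$ at $0$. It therefore has codimension at least $n+m+1$ in $\cV$. As $(x,y)$ depends on at most $n+m$ parameters, a generic $p$ has $h_y\notin B_x$ for all $x$ and $y$.
\end{proof}

Put $A^\tau=\{(x,y)\in S_1\times\R^m\mid h_y(x)\le\tau\}$. Call $\tau$ \emph{regular at $y$} if it is not a critical value of $h_y$ on any $Z_I(\R)$. By Thom's first isotopy lemma \cite{GM}, $A^\tau$ is a locally trivial fibration over the open set where $\tau$ is regular. Hence $\cF_{A^\tau}$ is locally constant there.

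\begin{lemma}\label{lem:jump}
There is $\omega\in(0,\tau_*)$ with the following property. If $y\in K$, and $\tau<\tau'$ in $(\tau_*,\tau_*+\omega)$ are regular at $y$, then
\[
\dim\HH^*(A^{\tau'}_y,A^\tau_y)\le6^n\mu .
\]
Moreover, $\dim\HH^*(A_y^\tau)\le6^n\nu$ whenever $\tau$ is regular at $y$.
\end{lemma}

\begin{proof}
The complex critical points stay bounded for $y\in K$, and the sum of the Milnor numbers is conserved under small deformations. Since $K$ is compact, Lemma~\ref{lem:milnor} gives an $\omega$ such that, for all $y\in K$, the critical points with $|h_y-\tau_*|\le\omega$ have total Milnor number at most $\mu$.

Fix $y$, and add a small generic linear form to $h_y$ to make it Morse for the family $(g_i)$. Since $\tau$ and $\tau'$ are regular, the pair of sublevel sets keeps its homeomorphism type. The new function has at most $\nu$ critical points, and at most $\mu$ of them have values in $[\tau,\tau']$. Apply Lemma~\ref{lem:morse} to $\Q_{S_1}$.
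\end{proof}

\subsection{Choosing the level}\label{subsec:level}
The polynomial $Q=\prod_IQ_I$ is monic in $\tau$. So the set of $(y,\tau_0,\dots,\tau_m)$ with all $Q(y,\tau_j)=0$ has dimension at most $m$, and its projection misses a generic point of $\R^{m+1}$. Choose generic levels
\[
\tau_*<\tau_0<\tau_1<\dots<\tau_{2m+1}<\tau_*+\omega .
\]
Then the polynomials $Q(\cdot,\tau_j)$ with $j\le m$ have no common real zero, and neither do those with $j>m$. Put
\[
q_{I,j}=Q_I(Y,\tau_j)^2-\eta_{I,j},
\]
with small generic $\eta_{I,j}>0$. By Sard's theorem, the family $\cQ$ formed by $q_\partial$ and the $q_{I,j}$ has normal crossings on $M$. By the compactness of $K$:
\begin{itemize}
\item[$(*)$] For each $y\in K$ there are $j\le m<j'$ such that $q_{I,j}(y)>0$ and $q_{I,j'}(y)>0$ for all $I$.
\end{itemize}

Let $\kappa_I(y)$ be the minimum of $h_y$ on $Z_I(\R)$, or $+\infty$ if that set is empty. When finite, it is continuous in $y$ and is a critical value of $h_y$. Define open subsets of $K$ by
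\[
F_I=\bigcup_{j>m}\{q_{I,j}>0,\ \kappa_I>\tau_j\},\qquad O_j=\bigcap_I\bigl(F_I\cup\{q_{I,j}>0\}\bigr)\quad(0\le j\le m).
\]
The level $\tau_j$ is regular at every point of $O_j$, and the $O_j$ cover $K$ by $(*)$. Let $j(y)$ be the least $j$ with $y\in O_j$. This function is upper semicontinuous, so
\[
A'=\{(x,y)\in S_1\times K\mid h_y(x)\le\tau_{j(y)}\}
\]
is compact. It contains $A$ because $p<\tau_*$ on $S_1$, and it lies in $O$ by (T1). Let $\cG$ be the extension by zero of $\cF_{A'}|_U$ to $M$. By Lemma~\ref{lem:semi},
\begin{equation}\label{eqn:G}
b_c(M,\cF)\le b_c(U,\cF_{A'})=\dim\HH^*(M,\cG).
\end{equation}

Call $I$ \emph{active} at $y$ if $\kappa_I(y)\le\tau_{2m+1}$. Consider $q_\partial$ together with the $q_{I,j}$ for which $I$ is active at $y$, and let $\cQ_y$ consist of those among them that vanish at $y$.

\begin{lemma}\label{lem:adapted}
Near each $y\in K$, the function $j(\cdot)$ depends only on the signs of the members of $\cQ_y$, and $\cG$ is adapted to $\cQ_y$. In particular, $\cG$ is adapted to $\cQ$.
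\end{lemma}

\begin{proof}
If $I$ is not active at $y$, then $y\in F_I$ by $(*)$. So $I$ plays no role in the definition of the $O_j$ near $y$.

Let $I$ be active, and let $j>m$. If $q_{I,j}(y)<0$, then the set $\{q_{I,j}>0,\ \kappa_I>\tau_j\}$ is empty near $y$. Otherwise $Q_I(y,\tau_j)\ne0$, so $\kappa_I(y)\ne\tau_j$. Near $y$ this set is then either empty or equal to $\{q_{I,j}>0\}$. Functions not vanishing at $y$ have constant sign nearby, and the first assertion follows.

On the part of $U$ where $j(\cdot)=j$, proper base change identifies $\cG$ with $\cF_{A^{\tau_j}}$, which is locally constant on $O_j$. Outside $U=\{q_\partial>0\}$, the sheaf $\cG$ is zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
Let $\varphi$ be a generic linear form on $\R^m$. By \eqref{eqn:G} and Lemma~\ref{lem:morse}(a), it suffices to bound $\sum_{y\in K}\mm_y(\cG)$.

We first count critical points. Suppose that the $G_i$ and the members of $\cQ'\subset\cQ$ have degree at most $\Delta$. The critical points of $\varphi$ on $M_{\cQ'}$ are nondegenerate. They are therefore isolated zeros, on a complex variety of dimension $t$ and degree $\delta$, of $\cQ'$ together with Jacobian minors of degree at most $m\Delta$. So their number is at most
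\begin{equation}\label{eqn:crit}
\delta(m\Delta)^t .
\end{equation}

\begin{claim}\label{claim:number}
At most $n^{O(nm)}\delta\, s^{t(e+1)}\max(E,d^n)^t$ points $y$ have $\mm_y(\cG)\ne0$.
\end{claim}

By Lemmas~\ref{lem:adapted} and~\ref{lem:morse}(b), such a $y$ is critical on $M_{\cQ_y}$. By normal crossings, $|\cQ_y|\le t$. The index sets occurring in $\cQ_y$ are active, so by (T2) their union has at most $t(e+1)$ elements. There are at most $(2s+2)^{t(e+1)}$ choices for this union. Given the union, there are $n^{O(n)}$ choices for each member of $\cQ_y$, since $|I|\le n$ and $t(e+1)\le n^2$. So at most $n^{O(nm)}s^{t(e+1)}$ families $\cQ_y$ occur. For each of them, \eqref{eqn:crit} applies with
\[
\Delta=\max\bigl(2E+2,\ 4\max_I\nu_I\bigr)\le n^{O(n)}\max(E,d^n).
\]
This proves Claim~\ref{claim:number}.

\begin{claim}\label{claim:size}
For every $y\in K$, we have $\mm_y(\cG)\le6^n\nu\,\mm_y(\Q_U)+2\cdot6^{t+n}\mu$.
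\end{claim}

Let $j=j(y)$. On a small neighborhood of $y$ in $K$, the sheaf $\cF_{A^{\tau_j}}$ is constant, of some rank $\rho\le6^n\nu$, and $A'\subset A^{\tau_j}$. Restriction gives a morphism $\Q_U^{\rho}\to\cG$ near $y$. On each stratum it is a morphism of locally constant sheaves, so its kernel and cokernel are adapted. At $y'\in U$ it is the map
\[
\HH^*(A_{y'}^{\tau_j})\to\HH^*(A_{y'}^{\tau_{j(y')}}),
\]
and both levels are regular at $y'$. By Lemma~\ref{lem:jump}, the kernel and cokernel have stalks of dimension at most $6^n\mu$. Claim~\ref{claim:size} now follows from Lemma~\ref{lem:morse}(c) and the subadditivity of $\mm_y$.

Finally, $\Q_U$ is adapted to the single function $q_\partial$. So Lemma~\ref{lem:morse} and \eqref{eqn:crit} give
\[
\sum_y\mm_y(\Q_U)\le2\cdot6^t\delta\,\bigl(m(2E+2)\bigr)^t .
\]
Sum the inequality of Claim~\ref{claim:size} over the points counted in Claim~\ref{claim:number}. Since $\nu\le n^{O(n)}(sd)^n$ and $\mu\le n^{O(n)}$, the proposition follows.
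\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}\label{subsec:uniform}

\begin{proof}
By the reduction in Section~\ref{subsec:proof}, we may assume $1\le m\le n$. Carry out Sections~\ref{subsec:thick}--\ref{subsec:level} with $M=\R^m$, $H=1$, $E=1$, $D=2d+2$ and $\omega=\tau_*/2$. Omit (G2), (T2), Lemma~\ref{lem:milnor} and the first assertion of Lemma~\ref{lem:jump}. The remaining steps require of $D$ only that it be even and greater than $2d$, and they do not use $m<n$.

We obtain a sheaf $\cG$ adapted to $\cQ$, with stalks of dimension at most $6^n\nu$, such that $\ell(f)\le\dim\HH^*(\R^m,\cG)$. By \eqref{eqn:nu}, we now have $\nu\le(O(sd))^n$. The degrees of the members of $\cQ$ add up to a number $\Sigma\le4+8(m+1)\nu$.

By the B\'ezout inequality, a generic linear form has at most $\Sigma^{m-|\cQ'|}\prod_{q\in\cQ'}\deg q$ critical points on $M_{\cQ'}$. Summing over all $\cQ'$ with $|\cQ'|\le m$ gives at most $(m+1)\Sigma^m$ points. Lemma~\ref{lem:morse} then yields
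\[
\ell(f)\le6^{m+n}\nu\,(m+1)\Sigma^m\le(O(sd))^{n(m+1)}.\qedhere
\]
\end{proof}

\end{document}
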